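\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{A short proof of the convergence of Lane-Emden systems\\ to the 1-bilaplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(U_\beta,V_\beta)$ be a least-energy solution of
\[
-\Delta U=|V|^{\beta-1}V,\quad -\Delta V=|U|^{\alpha-1}U\ \text{ in }\Omega,\qquad U=V=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is bounded, $\alpha>0$ is fixed, and $(N-2)\alpha<2$. Abatangelo, Salda\~na, and Tavares proved that, as $\beta\to\infty$, a subsequence of $U_\beta$ tends to a least-energy solution of a 1-bilaplacian equation. We give a short proof of their theorem, based on the norm of the inverse Laplacian from $L^{1+1/\alpha}$ to $L^{\beta+1}$. It uses neither nonsmooth analysis nor the theory of equations with measure data. The argument also shows that, in any $C^{1,1}$ domain, the limit is a multiple of the Green function, as those authors conjectured.
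\end{abstract}

\noindent\textbf{MSC:} 35B40, 35J30, 35J47, 35P30.

\section{Introduction}

This note concerns the limit $\beta\to\infty$ in the Lane-Emden system
\begin{equation}\label{system}
-\Delta U=|V|^{\beta-1}V,\quad -\Delta V=|U|^{\alpha-1}U\ \text{ in }\Omega,\qquad U=V=0\ \text{ on }\partial\Omega,
\end{equation}
posed in a bounded domain $\Omega\subset\R^N$, $N\geq1$. Write $1^*=\frac{N}{N-1}$ for $N\geq2$ and $1^{**}=\frac{N}{N-2}$ for $N\geq3$, and give these symbols the value $\infty$ in the remaining dimensions. We fix $\alpha\in(0,1^{**}-1)$ and take $\beta>1/\alpha$. A \emph{least-energy solution} of \eqref{system} is a nontrivial classical solution which minimizes
\[
J_{\alpha,\beta}(U)=\frac{\beta}{\beta+1}\int_\Omega|\Delta U|^{\frac{\beta+1}{\beta}}-\frac1{\alpha+1}\int_\Omega|U|^{\alpha+1}
\]
among all such solutions or, equivalently, among the nontrivial critical points of $J_{\alpha,\beta}$ (see Appendix~\ref{appendix}).

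The limit problem is the Navier 1-bilaplacian equation
\begin{equation}\label{1bi}
\Delta\left(\frac{\Delta u}{|\Delta u|}\right)=|u|^{\alpha-1}u\ \text{ in }\Omega,\qquad u=\frac{\Delta u}{|\Delta u|}=0\ \text{ on }\partial\Omega,
\end{equation}
which we interpret as in \cite{AST,PRT}. Denote the norm of $L^t(\Omega)$ by $|\cdot|_t$, and set
\[
|\Delta u|_T=\sup\left\{\int_\Omega u\,\Delta\varphi:\ \varphi\in C_c^\infty(\Omega),\ |\varphi|_\infty\leq1\right\},\qquad
BL_0(\Omega)=\{u\in W^{1,1}_0(\Omega):\ |\Delta u|_T<\infty\}.
\]
A function $u\in BL_0(\Omega)$ \emph{solves} \eqref{1bi} when some $v\in W^{1,1}_0(\Omega)\cap L^\infty(\Omega)$ satisfies
\begin{equation}\label{def:sol}
-\Delta v=|u|^{\alpha-1}u\ \text{ in }\mathcal D'(\Omega),\qquad |v|_\infty\leq1,\qquad \int_\Omega u(-\Delta v)=|\Delta u|_T.
\end{equation}
The least-energy solutions of \eqref{1bi} are the minimizers of $\Phi(u)=|\Delta u|_T-\frac1{\alpha+1}|u|_{\alpha+1}^{\alpha+1}$ in the set of nontrivial solutions.

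Our purpose is to give a simple proof of the following theorem of Abatangelo, Salda\~na, and Tavares \cite[Theorem 1.1]{AST}.

\begin{theorem}\label{thm:main}
Assume that $\Omega$ is of class $C^{1,1}$, that $\alpha\in(0,1^{**}-1)$, and that $(U_\beta,V_\beta)$ are least-energy solutions of \eqref{system}. Then every sequence $\beta\to\infty$ has a subsequence along which
\[
U_\beta\to U_\infty\ \text{ in }W^{1,r}_0(\Omega)\text{ for all }r\in[1,1^*),\qquad |\Delta U_\beta|_1\to|\Delta U_\infty|_T,
\]
for some least-energy solution $U_\infty\in BL_0(\Omega)$ of \eqref{1bi}. Along the same subsequence,
\[
V_\beta\to V_\infty\ \text{ strongly in }W^{2,1+\frac1\alpha}(\Omega),
\]
where $V_\infty$ is the only function in $W^{2,1+\frac1\alpha}(\Omega)\cap W^{1,1+\frac1\alpha}_0(\Omega)$ with $-\Delta V_\infty=|U_\infty|^{\alpha-1}U_\infty$. Consequently, there are $\eta>1^*$ and $\sigma\in(0,1)$, depending only on $\alpha$ and $N$, such that $V_\beta\to V_\infty$ in $W^{1,\eta}_0(\Omega)$ and in $C^{m,\sigma}(\overline\Omega)$, where $m=1$ for $\alpha<1^*-1$ and $m=0$ otherwise.
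\end{theorem}

For $N=1$, the condition $\eta>1^*$ is to be read as $\eta=\infty$. The statement is slightly stronger than the one in \cite{AST}, where $\Omega$ is of class $C^{2,\gamma}$ and the convergence in $W^{2,1+\frac1\alpha}(\Omega)$ is weak.

A few more lines identify the limit. Let $G_\Omega$ be the Green function of $-\Delta$ in $\Omega$ with zero boundary values.

\begin{theorem}\label{thm:profile}
For $\Omega$ and $\alpha$ as in Theorem~\ref{thm:main}, every least-energy solution of \eqref{1bi}, and in particular $U_\infty$, has the form
\[
\pm\kappa\,G_\Omega(\cdot,x_M),\qquad \kappa=|G_\Omega(\cdot,x_M)|_{\alpha+1}^{-1-\frac1\alpha},
\]
where $x_M\in\Omega$ is one of the maximum points of $x\mapsto|G_\Omega(\cdot,x)|_{\alpha+1}$. Hence $|V_\beta|^{\beta-1}V_\beta\to\pm\kappa\,\delta_{x_M}$ in $\mathcal D'(\Omega)$ along the subsequence of Theorem~\ref{thm:main}.
\end{theorem}

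When the maximum point is unique, this follows from the results of \cite{AST}. For general domains, it confirms, along subsequences, the conjecture in the last remark of \cite[Section 4]{AST}. We also recover \cite[Theorem 1.2]{AST}.

\begin{coro}\label{coro:ball}
Let $\Omega$ be the unit ball $B_1$, $N\geq3$, and $U_\beta\geq0$. Then Theorem~\ref{thm:main} holds without passing to a subsequence, with
\[
U_\infty(x)=A\,(|x|^{2-N}-1),\qquad A^\alpha=\frac{2N\,\Gamma(\frac2{N-2})}{\Gamma(\alpha+2)\,\Gamma(\frac2{N-2}-\alpha)}.
\]
\end{coro}

Let us compare the two proofs of Theorem~\ref{thm:main}. In \cite{AST}, $U_\beta$ is viewed as a minimizer of $|\Delta u|_{1+1/\beta}/|u|_{\alpha+1}$. The underlying space changes with $\beta$ and is not reflexive in the limit. The convergence of the minima is obtained from two density results and from estimates for equations with measure data. Equation \eqref{1bi} is then derived by computing the subdifferential of $|\Delta\cdot|_T$ and applying a nonsmooth Lagrange multiplier rule.

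We view $|U_\beta|^{\alpha-1}U_\beta$ instead as a maximizer of $|Kf|_{\beta+1}/|f|_{1+1/\alpha}$, where $K=(-\Delta)^{-1}$. The space is now fixed, and the restriction on $\alpha$ ensures that $K$ maps it into $C(\overline\Omega)$. The convergence of the energy levels thus reduces to the fact that $|w|_{\beta+1}\to|w|_\infty$ for bounded $w$. Moreover, no Euler-Lagrange equation has to be derived in the limit, because $V_\infty$ itself is the function $v$ required in \eqref{def:sol}. Apart from textbook facts on Sobolev spaces, harmonic functions, and compact operators, the only result we quote is the $W^{2,t}$ solvability of the Poisson equation.

The ingredients have precedents. The dual method for \eqref{system} goes back to Cl\'ement and van der Vorst \cite{CV}; see the survey \cite{BMT}. Salda\~na, Schiera, and Tavares \cite{SST} use it to pass to finite limits of the exponents under Neumann conditions. The formula for the least energy in Lemma~\ref{lem:level} is known. For instance, Guo and Pu \cite[Proposition 2.4]{GP} derive it in the same way in their study of the planar system with two large exponents. Closest in spirit is the work of Ercole and Pereira \cite{EP} on the embeddings $W^{1,p}_0\hookrightarrow L^t$ with $p>N$. They let $t\to\infty$ and use the equality case of H\"older's inequality to produce a Dirac mass, as we do for Theorem~\ref{thm:profile}. Lemmas~\ref{lem:lower} and~\ref{lem:compact} rest on the duality method of Stampacchia \cite{Sta}. The linear estimates they contain are known (see \cite{PRT} and \cite[Chapter 5]{Ponce}), and we prove them in full.

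\medskip

Section~\ref{sec:dual} contains the three lemmas that we need. Theorems~\ref{thm:main} and~\ref{thm:profile} are proved in Section~\ref{sec:limit}, and Corollary~\ref{coro:ball} in Section~\ref{sec:ball}. The appendix checks that the usual notions of solution of \eqref{system} agree.

\subsection{Notation}

From now on, $\Omega$ and $\alpha$ are as in Theorem~\ref{thm:main}, and
\[
q=\alpha+1,\qquad s=1+\frac1\alpha,\qquad\text{so that}\qquad \frac1q+\frac1s=1,\qquad \alpha s=q,\qquad s>\frac N2.
\]
The map $u\mapsto f=|u|^{\alpha-1}u$ is continuous from $L^q(\Omega)$ onto $L^s(\Omega)$. Its inverse is $u=|f|^{s-2}f$, and $|f|_s^s=|u|_q^q$.

For $t\in(1,\infty)$, the operator $-\Delta:W^{2,t}(\Omega)\cap W^{1,t}_0(\Omega)\to L^t(\Omega)$ is an isomorphism \cite[Theorem 9.15 and Lemma 9.17]{GT} (for $N=1$ this is elementary). Its inverse, which does not depend on $t$, is denoted by $K$. By the Sobolev embeddings,
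\begin{equation}\label{K:compact}
K:L^s(\Omega)\to C(\overline\Omega)\qquad\text{and}\qquad K:L^t(\Omega)\to C^1(\overline\Omega),\ \ t>N,\qquad\text{are compact,}
\end{equation}
and in both cases $Kf=0$ on $\partial\Omega$. Since $C_c^\infty(\Omega)$ is dense in $W^{1,1}_0(\Omega)$,
\begin{equation}\label{K:parts}
\int_\Omega uf=\int_\Omega\nabla u\cdot\nabla Kf\qquad\text{for }u\in W^{1,1}_0(\Omega),\ f\in L^\infty(\Omega).
\end{equation}
Taking $u=Kg$ we find, first for bounded functions and then by continuity,
\begin{equation}\label{K:sym}
\int_\Omega f\,Kg=\int_\Omega g\,Kf\qquad\text{for }f,g\in L^s(\Omega).
\end{equation}
In terms of $K$, system \eqref{system} reads
\begin{equation}\label{system:K}
U=K(|V|^{\beta-1}V),\qquad V=K(|U|^{\alpha-1}U),\qquad U,V\in C(\overline\Omega).
\end{equation}

\section{A dual eigenvalue problem}\label{sec:dual}

Define the positive numbers
\[
M_\beta=\sup_{|f|_s=1}|Kf|_{\beta+1},\qquad M=\sup_{|f|_s=1}|Kf|_\infty,\qquad \kappa=M^{-s}.
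\]
If $|f|_s=1$, then $|Kf|_{\beta+1}\leq M_\beta\leq|\Omega|^{\frac1{\beta+1}}M$. Letting $\beta\to\infty$ and then taking the supremum over $f$, we get
\begin{equation}\label{M:limit}
M_\beta\to M\qquad\text{as }\beta\to\infty.
\end{equation}

\subsection{The least energy of the system}

\begin{lemma}\label{lem:level}
Let $\theta_\beta=\frac1s-\frac1{\beta+1}$, which is positive because $\alpha\beta>1$. Least-energy solutions of \eqref{system} exist, and each of them satisfies
\[
|U_\beta|_q^q=|V_\beta|_{\beta+1}^{\beta+1}=\kappa_\beta:=M_\beta^{-1/\theta_\beta}.
\]
Moreover, $\kappa_\beta\to\kappa$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Let $(U,V)$ be a nontrivial solution, $f=|U|^{\alpha-1}U$, and $E=|U|_q^q=|f|_s^s>0$. By \eqref{system:K} and \eqref{K:sym},
\[
E=\int_\Omega f\,K(|V|^{\beta-1}V)=\int_\Omega|V|^{\beta+1}=\int_\Omega|\Delta U|^{\frac{\beta+1}\beta}.
\]
Hence
\[
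J_{\alpha,\beta}(U)=\theta_\beta E\qquad\text{and}\qquad E^{-\theta_\beta}=\frac{|Kf|_{\beta+1}}{|f|_s}\leq M_\beta .
\]
So $E\geq\kappa_\beta$, with equality exactly when $f$ maximizes this quotient. It remains to find a solution for which this happens.

Since $L^s(\Omega)$ is reflexive and $K$ is compact, there is a maximizer $f$ with $|f|_s=1$. Differentiating the quotient at $f$ and using \eqref{K:sym}, we obtain
\[
K(|Kf|^{\beta-1}Kf)=M_\beta^{\beta+1}|f|^{s-2}f.
\]
The two sides are homogeneous in $f$ of the different degrees $\beta$ and $1/\alpha$. A positive multiple $g$ of $f$, which is still a maximizer, therefore satisfies $K(|Kg|^{\beta-1}Kg)=|g|^{s-2}g$. Then $(U,V)=(|g|^{s-2}g,Kg)$ solves \eqref{system:K} and $|U|^{\alpha-1}U=g$, as required.

The last assertion follows from \eqref{M:limit}, since $\theta_\beta\to1/s$.
\end{proof}

\subsection{A lower bound for the 1-bilaplacian equation}

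\begin{lemma}\label{lem:lower}
Every $u\in BL_0(\Omega)$ satisfies
\begin{equation}\label{duality}
|u|_q\leq M|\Delta u|_T\qquad\text{and}\qquad \int_\Omega uf\leq|\Delta u|_T\,|Kf|_\infty\quad\text{for all }f\in L^s(\Omega).
\end{equation}
If $u$ is a nontrivial solution of \eqref{1bi}, then $s\,\Phi(u)=|\Delta u|_T=|u|_q^q\geq\kappa$.
\end{lemma}

\begin{proof}
By the definition of $|\Delta u|_T$, we have $\int_\Omega\nabla u\cdot\nabla\varphi\leq|\Delta u|_T|\varphi|_\infty$ for $\varphi\in C^\infty_c(\Omega)$. By mollification and dominated convergence, this also holds for Lipschitz functions $\varphi$ with compact support in $\Omega$. Let $f\in L^\infty(\Omega)$ and $z=Kf$. Since $z\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, we may take $\varphi=\sign(z)(|z|-\eps)^+$ with $\eps>0$, and we get
\[
\int_{\{|z|>\eps\}}\nabla u\cdot\nabla z\leq|\Delta u|_T\,|z|_\infty .
\]
Let $\eps\to0$. As $\nabla z=0$ a.e.\ in $\{z=0\}$, identity \eqref{K:parts} gives
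\[
\int_\Omega uf\leq|\Delta u|_T\,|Kf|_\infty\leq M|\Delta u|_T\,|f|_s\qquad\text{for all }f\in L^\infty(\Omega).
\]
The first inequality in \eqref{duality} follows by duality, and then the second one by density.

If $u\neq0$ solves \eqref{1bi}, then $|\Delta u|_T=|u|_q^q$ by \eqref{def:sol}, so that $s\,\Phi(u)=|u|_q^q$. Moreover, \eqref{duality} gives $|u|_q\leq M|u|_q^q$, that is, $|u|_q^q\geq M^{-s}=\kappa$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
If $(g_n)\subset L^\infty(\Omega)$ is bounded in $L^1(\Omega)$, then a subsequence of $(Kg_n)$ converges in $W^{1,r}_0(\Omega)$ for all $r\in[1,1^*)$, and in $L^q(\Omega)$.
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty(\Omega;\R^N)$, and let $K$ act on vector fields componentwise. The function $K(\dv F)-\dv(KF)$ is harmonic in $\Omega$, continuous in $\overline\Omega$, and equal to $-\dv(KF)$ on $\partial\Omega$. By the maximum principle,
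\begin{equation}\label{max:principle}
|K(\dv F)|_\infty\leq2\,|\dv(KF)|_\infty .
\end{equation}
Fix $r\in(1,1^*)$, so that $r'=\frac r{r-1}>N$. By \eqref{K:compact}, the map $F\mapsto\dv(KF)$ is compact from $L^{r'}(\Omega;\R^N)$ to $C(\overline\Omega)$. By \eqref{max:principle}, $K(\dv F_n)$ is a Cauchy sequence in $C(\overline\Omega)$ whenever $\dv(KF_n)$ is. Hence $F\mapsto K(\dv F)$ extends to a compact operator $S$ between the same spaces. Now \eqref{K:sym} gives
\[
\int_\Omega\nabla Kg_n\cdot F=-\int_\Omega Kg_n\,\dv F=-\int_\Omega g_n\,SF\qquad\text{for }F\in C_c^\infty(\Omega;\R^N),
\]
that is, $\nabla Kg_n=-S^*g_n$. The sequence $(g_n)$ is bounded in $C(\overline\Omega)^*$, and the adjoint of a compact operator is compact. Thus $(Kg_n)$ is relatively compact in $W^{1,r}_0(\Omega)$, and a diagonal argument gives one subsequence for all $r$. Finally, since $q<1^{**}$, we have $W^{1,r}_0(\Omega)\hookrightarrow L^q(\Omega)$ for some $r<1^*$.
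\end{proof}

\section{The system and its limit profiles}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By H\"older's inequality and Lemma~\ref{lem:level},
\begin{equation}\label{mass}
|\Delta U_\beta|_1=\int_\Omega|V_\beta|^\beta\leq|\Omega|^{\frac1{\beta+1}}\,\kappa_\beta^{\frac\beta{\beta+1}}\longrightarrow\kappa .
\end{equation}
Lemma~\ref{lem:compact} then yields a subsequence along which $U_\beta\to U_\infty$ in $W^{1,r}_0(\Omega)$ for all $r\in[1,1^*)$, and in $L^q(\Omega)$. In particular, $|U_\infty|_q^q=\kappa$, and $|U_\beta|^{\alpha-1}U_\beta\to f:=|U_\infty|^{\alpha-1}U_\infty$ in $L^s(\Omega)$. Applying $K$, we find
\[
V_\beta\to V_\infty=Kf\ \text{ in }W^{2,s}(\Omega),\qquad |V_\infty|_\infty\leq M|f|_s=M\kappa^{1/s}=1.
\]

For $\varphi\in C_c^\infty(\Omega)$ we have $\int_\Omega U_\infty\Delta\varphi=\lim\int_\Omega\varphi\,\Delta U_\beta$. Hence $|\Delta U_\infty|_T\leq\liminf|\Delta U_\beta|_1$ and $U_\infty\in BL_0(\Omega)$. Together with \eqref{duality} and \eqref{mass}, this gives
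\[
\kappa=\kappa^{1/s}\kappa^{1/q}=M^{-1}|U_\infty|_q\leq|\Delta U_\infty|_T\leq\liminf|\Delta U_\beta|_1\leq\limsup|\Delta U_\beta|_1\leq\kappa .
\]
Therefore
\[
\lim|\Delta U_\beta|_1=|\Delta U_\infty|_T=\kappa=|U_\infty|_q^q=\int_\Omega U_\infty(-\Delta V_\infty).
\]
So \eqref{def:sol} holds with $u=U_\infty$ and $v=V_\infty$. Thus $U_\infty$ is a nontrivial solution of \eqref{1bi} with $s\,\Phi(U_\infty)=\kappa$, and it has least energy by Lemma~\ref{lem:lower}.

The remaining convergences follow from the Sobolev embeddings. Since $s>N/2$, the space $W^{2,s}(\Omega)$ embeds in $W^{1,\eta}(\Omega)\subset C^{0,1-N/\eta}(\overline\Omega)$ for some $\eta\in(N,\infty)$, and $N\geq1^*$ if $N\geq2$. If $\alpha<1^*-1$, which is always the case for $N=1$, then $s>N$ and $W^{2,s}(\Omega)$ embeds in $C^{1,1-N/s}(\overline\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The function $G_\Omega(\cdot,x)$ represents the functional $f\mapsto Kf(x)$ on $L^s(\Omega)$, so that
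\[
M=\sup_{x\in\Omega}|G_\Omega(\cdot,x)|_q .
\]
Let $u$ be a least-energy solution of \eqref{1bi} and $f=|u|^{\alpha-1}u$. By the previous proof and Lemma~\ref{lem:lower}, $\int_\Omega uf=|f|_s^s=|\Delta u|_T=\kappa$. Hence $|Kf|_\infty\geq1$ by \eqref{duality}. After replacing $u$ by $-u$ if necessary, there is thus a point $x_M\in\Omega$ with
\[
1\leq Kf(x_M)=\int_\Omega G_\Omega(y,x_M)f(y)\,dy\leq|G_\Omega(\cdot,x_M)|_q\,|f|_s\leq M\kappa^{1/s}=1.
\]
It follows that $|G_\Omega(\cdot,x_M)|_q=M$ and that equality holds in H\"older's inequality. The latter means that $u=|f|^{s-2}f=\lambda\,G_\Omega(\cdot,x_M)$ for some $\lambda>0$, and taking $L^q$ norms gives $\lambda=\kappa^{1/q}/M=\kappa$. The last assertion holds because $|V_\beta|^{\beta-1}V_\beta=-\Delta U_\beta\to-\Delta U_\infty$ in $\mathcal D'(\Omega)$.
\end{proof}

\section{The unit ball}\label{sec:ball}

\begin{lemma}\label{lem:ball}
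The origin is the only maximum point of $x\mapsto|G_{B_1}(\cdot,x)|_q$.
\end{lemma}

\begin{proof}
The classical formula for the Green function of the ball can be written as
\[
G_{B_1}(y,x)^q=\Psi\big(|x-y|,(1-|x|^2)(1-|y|^2)\big),\qquad
\Psi(\rho,\tau)=\left(\frac1{2|\partial B_1|}\int_0^\tau\frac{dt}{(\rho^2+t)^{N/2}}\right)^q .
\]
For $\rho,\tau>0$, the derivative $\Psi_\tau$ is positive, and it is decreasing in $\rho$. Among all balls of a given radius, the integral of a radially decreasing function is largest on the one centered at the origin. Thus, for $x\in B_1\setminus\{0\}$,
\begin{align*}
|G_{B_1}(\cdot,x)|_q^q&<\int_{B_1}\Psi(|x-y|,1-|y|^2)\,dy
=\int_0^1\int_{\{|y|^2<1-\tau\}}\Psi_\tau(|x-y|,\tau)\,dy\,d\tau\\
&\leq\int_0^1\int_{\{|y|^2<1-\tau\}}\Psi_\tau(|y|,\tau)\,dy\,d\tau=|G_{B_1}(\cdot,0)|_q^q.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:ball}]
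By Theorem~\ref{thm:profile} and Lemma~\ref{lem:ball}, the only possible limit is
\[
U_\infty(x)=\kappa\,G_{B_1}(x,0)=A\,(|x|^{2-N}-1),\qquad\text{where }\ \kappa=(N-2)|\partial B_1|\,A.
\]
Hence the whole family converges. The identity $|U_\infty|_q^q=\kappa$ and the substitution $t=\rho^{N-2}$ give
\[
\frac{N-2}{A^\alpha}=\int_0^1(\rho^{2-N}-1)^q\rho^{N-1}\,d\rho
=\frac1{N-2}\int_0^1t^{\frac2{N-2}-q}(1-t)^q\,dt
=\frac{\Gamma(\frac2{N-2}-\alpha)\,\Gamma(\alpha+2)}{(N-2)\,\Gamma(\frac2{N-2}+2)} .
\]
The value of $A$ follows, because $(N-2)^2\,\Gamma(\frac2{N-2}+2)=2N\,\Gamma(\frac2{N-2})$.
\end{proof}

\appendix

\section{Notions of solution}\label{appendix}

For completeness, we check that \eqref{system:K} describes both the classical solutions of \eqref{system} and the critical points of $J_{\alpha,\beta}$. This is well known \cite[Section 4]{BMT}, and it is immediate in our range of $\alpha$.

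Let $U,V\in C^2(\Omega)\cap C(\overline\Omega)$ solve \eqref{system}. In each equation of \eqref{system:K}, the two sides differ by a harmonic function vanishing on $\partial\Omega$, so \eqref{system:K} holds. Conversely, \eqref{system:K} and \eqref{K:compact} give $U,V\in C^1(\overline\Omega)$. The right-hand sides in \eqref{system} are then H\"older continuous, so $U,V\in C^2(\Omega)$ by the $C^2$ regularity of their Newtonian potentials \cite[Lemma 4.2]{GT}.

The functional $J_{\alpha,\beta}$ is defined on $X=W^{2,\frac{\beta+1}\beta}(\Omega)\cap W^{1,\frac{\beta+1}\beta}_0(\Omega)\hookrightarrow L^q(\Omega)$. Given $U\in X$, set $V=-|\Delta U|^{\frac1\beta-1}\Delta U$, which amounts to $U=K(|V|^{\beta-1}V)$. By \eqref{K:sym},
\[
J_{\alpha,\beta}'(U)\,Kg=\int_\Omega\big(V-K(|U|^{\alpha-1}U)\big)\,g\qquad\text{for }g\in L^\infty(\Omega).
\]
These functions $Kg$ are dense in $X$. So $U$ is a critical point exactly when $V=K(|U|^{\alpha-1}U)$. In that case $V$, and then $U$, belong to $C(\overline\Omega)$ by \eqref{K:compact}.

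\end{document}
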